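# How many determinantal hypertrees make a coboundary expander?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros proved that the union of $k$ independent $d$-dimensional determinantal hypertrees is an $\mathbb F_2$-coboundary expander with high probability once $k$ is large. His proof needs $k$ at least doubly exponential in $d$, and he conjectured that $k=2$ suffices. We show that the exact threshold is $k=\max\{2,\lceil (d+4)/5\rceil\}$. The conjecture is therefore true for $d\le 6$ and false for $d\ge7$. From the threshold on, expansion holds over all abelian groups simultaneously, so the integral homology in degree $d-1$ vanishes. Below the threshold, for $k\ge2$, we determine the asymptotic size of this homology group, including a Poisson limit law when $5k=d+3$.

## 1. Introduction

Fix $d,k\ge1$ and let $n\to\infty$. We call the $(d+1)$-subsets of $[n]$ *cells* and the $d$-subsets *ridges*. All homology and cohomology is reduced.

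A *hypertree* is a $d$-dimensional complex $T$ on $[n]$ with complete $(d-1)$-skeleton, exactly $\binom{n-1}{d}$ cells, and finite $H_{d-1}(T;\mathbb Z)$. A *determinantal hypertree* is chosen with probability proportional to $|H_{d-1}(T;\mathbb Z)|^2$ [Ka, Ly]. Let $T_1,\dots,T_k$ be independent determinantal hypertrees and put
$$K=T_1\cup\dots\cup T_k .$$
We identify these complexes with their sets of cells.

For an abelian group $G$, let $C^i(G)$ be the group of $i$-cochains of the full simplex on $[n]$. Let $\delta$ be the coboundary map of the full simplex, and let $B^i(G)=\delta C^{i-1}(G)$. For $i\le d-1$ these are also the cochains and coboundaries of $K$. Write $\deg\sigma$ for the number of cells of $K$ containing a face $\sigma$. For $f\in C^i(G)$ put
$$\|f\|_K=\frac{1}{\binom{d+1}{i+1}|K|}\sum_{\sigma\in\operatorname{supp}f}\deg\sigma .$$
The coboundary expansion constants are
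$$\mathfrak h(K;G)=\min_{0\le i\le d-1}\ \min_{f\in C^i(G)\setminus B^i(G)}\frac{\|\delta f\|_K}{\min_{g\in f+B^i(G)}\|g\|_K},\qquad \mathfrak h^*(K)=\inf_{G\neq0}\mathfrak h(K;G).$$

### Previous results

Mészáros [M1] proved that there are $k_d$ and $\zeta_d>0$ such that $\mathbb P(\mathfrak h(K;\mathbb F_2)\ge\zeta_d)\to1$ for every fixed $k\ge k_d$. His proof uses the local-to-global criterion of Evra and Kaufman and gives a $k_d$ that is at least doubly exponential in $d$. He asked for the smallest $k_d$ and conjectured that $k_d=2$ works. He observed that $k=1$ fails for $d=2$, and expected the same in higher dimensions. To my knowledge, his bound has not been improved for any $d\ge2$.

For $d=1$, Goyal, Rademacher and Vempala [GRV] proved that the union of two uniform spanning trees has constant vertex expansion. Vander Werf [VW] proved spectral expansion in all dimensions for $k$ of order $\log n$.

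More is known about a single hypertree when $d=2$. Mészáros found $\mathbb F_2$-cocycles supported on pentagons [M2], showed that the mod $p$ Betti numbers are $o(n^2)$ [M3, M4], and classified the typical small supports of cocycles [M5]. Jung [Ju] proved the Cohen–Lenstra law at each fixed odd prime. These papers do not give expansion bounds for $K$.

### New results

Put
$$\gamma=d+3-5k,\qquad\text{and, for } d\ge2,\qquad \lambda=\frac{(4e^{-5d})^k}{10\,(d-2)!}.$$

**Theorem 1.** For each $d\ge1$ there is $\zeta_d>0$ such that the following hold for every fixed $k$.

* **(a)** If $k\ge2$ and $\gamma<0$, then $\mathfrak h^*(K)\ge\zeta_d$ and $H_{d-1}(K;\mathbb Z)=0$ with probability $1-O(1/n)$.
* **(b)** If $k\ge2$ and $\gamma=0$, then $H_{d-1}(K;\mathbb Z)$ converges in distribution to $(\mathbb Z/2)^{\mathrm{Poisson}(\lambda)}$. Moreover,
$$\mathbb P(\mathfrak h^*(K)\ge\zeta_d)\to e^{-\lambda},\qquad \mathbb P(\mathfrak h(K;\mathbb F_2)=0)\to1-e^{-\lambda}.$$
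* **(c)** If $\gamma>0$, then with probability tending to $1$ we have $H_{d-1}(K;\mathbb F_2)\ne0$, and hence $\mathfrak h(K;\mathbb F_2)=0$. If also $k\ge2$, then both $n^{-\gamma}\dim H_{d-1}(K;\mathbb F_2)$ and $n^{-\gamma}\log_2|H_{d-1}(K;\mathbb Z)|$ converge to $\lambda$ in probability.
* **(d)** If $k=1$, then $\mathfrak h(K;\mathbb F_2)\to0$ in probability.

In particular, the smallest possible constant in Mészáros's theorem is
$$\boxed{\,k_d=\max\left\{2,\left\lceil\frac{d+4}{5}\right\rceil\right\}.}$$

The main step is to show that, for $k\ge2$, cocycles of bounded size are the only obstruction to expansion. Write $|f|$ for the size of the support of $f$, and $\operatorname{dist}$ for the corresponding Hamming distance. For $f\in C^{d-1}(G)$, let $|\delta f|_K$ be the number of cells of $K$ on which $\delta f\ne0$.

Two ridges are *adjacent* if their union is a cell. Connectivity and components of sets of ridges refer to this relation. Put $m_0=6d+6$. Let $Z_0(K;G)$ be the group generated by $B^{d-1}(G)$ and the $(d-1)$-cocycles of $K$ whose support is connected and has at most $m_0$ ridges.

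**Theorem 2.** For all $d\ge1$ and $k\ge2$ there is $C=C(d,k)$ such that, with probability $1-O(1/n)$,
$$\operatorname{dist}\bigl(f,Z_0(K;G)\bigr)\le C\,|\delta f|_K$$
for every abelian group $G$ and every $f\in C^{d-1}(G)$.

**Corollary 3.** Let $d\ge1$ and $k\ge2$. With probability $1-O(1/n)$, we have $\mathfrak h(K;G)\ge\zeta_d$ for every nonzero abelian group $G$ that has no element of prime order at most $(d+1)^{3d+3}$.

So two hypertrees do suffice in every dimension over $\mathbb Z$, over $\mathbb Q$, and over $\mathbb F_p$ for all large $p$.

### Method

We do not use a local-to-global criterion. A peeling argument reduces Theorem 2 to cochains supported on sets we call cores. Connected cores are either bounded or belong to a family of only exponential size (Section 3). On such a family, one hypertree pays for the entropy of the cochains, and a second supplies exponential decay (Section 4). Characters reduce all coefficient groups to the circle. Among the bounded obstructions, the dominant one is the pentagon of [M2], placed in the link of a set of $d-2$ vertices (Section 6).

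Bounding cocycle probabilities by a product over ridges, and comparing that product with an entropy, follows [M3, M4]. Describing a cochain by a small random sample is in the spirit of the counting arguments of [LM, MW].

## 2. Preliminaries

Throughout, $n$ is sufficiently large. Implicit constants may depend on $d$, $k$ and other fixed parameters, but never on $G$.

A cell *meets* a set $A$ of ridges if it contains a ridge of $A$. It is *internal* to $A$ if it contains at least two. A cell meets at most one component of $A$. If a cell meets $\operatorname{supp}f$ but is not internal to it, then $\delta f\ne0$ on that cell. Also $|\delta f|\le n|f|$.

**The kernel.** Let $D$ be the matrix of $\delta$, with rows indexed by cells and columns by ridges. We use the following known fact ([Ly, Proposition 3.1] and [M0, Lemma 2.7]). The matrix $P=\frac1nDD^{\mathsf T}$ is the orthogonal projection onto the column space of $D$, and a determinantal hypertree $T$ satisfies
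$$\mathbb P(S\subseteq T)=\det P_S$$
for every set $S$ of cells, where $P_S$ is the principal submatrix.

The diagonal entries of $P$ are $(d+1)/n$. An off-diagonal entry is $\pm1/n$ if the two cells share a ridge, and $0$ otherwise. Hadamard's inequality and a union bound give
$$\mathbb P(S\subseteq T)\le\Bigl(\frac{d+1}n\Bigr)^{|S|},\qquad \mathbb P(S\subseteq K)\le\Bigl(\frac{k(d+1)}n\Bigr)^{|S|}.\tag{1}$$
Expanding the product gives
$$\mathbb E\prod_{\tau\in T}(1+z_\tau)=\det\bigl(I+\operatorname{diag}(z)P\bigr),\tag{2}$$
and, by (1),
$$\mathbb E\prod_{\tau\in T}(1+z_\tau)\le\exp\Bigl(\frac{d+1}{n}\sum_\tau z_\tau\Bigr)\qquad\text{if all } z_\tau\ge0.\tag{3}$$

**Cones.** We recall the cone argument of Gromov [Gr] and Meshulam–Wallach [MW]. View cochains as alternating functions of ordered tuples that vanish on tuples with a repeated vertex. For $f\in C^i(G)$ and $v\in[n]$, define $f_v\in C^{i-1}(G)$ by $f_v(\rho)=f(v\rho)$. Then
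$$f(\sigma)-\delta(f_v)(\sigma)=(\delta f)(v\sigma).\tag{4}$$
A set of faces *avoids* $v$ if none of them contains $v$. The support of $f-\delta(f_v)$ avoids $v$, and $\sum_v|f-\delta(f_v)|=(i+2)|\delta f|$. We obtain two facts.

* **(C1)** Every coset $f+B^i(G)$ contains a cochain $g$ whose support avoids a vertex and which satisfies $|g|\le(i+2)|\delta f|/n$.
* **(C2)** A coboundary whose support avoids a vertex is zero.

**Lemma 4.** Let $T$ be any hypertree, and let $A$ be a set of ridges avoiding a vertex. Then the submatrix $D[T,A]$ has rank $|A|$ over $\mathbb R$. In particular, at least $|A|$ cells of $T$ meet $A$.

*Proof.* A kernel vector is a real cocycle of $T$ supported in $A$. It is a coboundary because $H^{d-1}(T;\mathbb R)=0$, so it vanishes by (C2). ∎

## 3. Cores

Let $\mathbf T$ be the multiset union of $T_1,\dots,T_k$. Its members are always counted with multiplicity.

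A set $B$ of ridges is a *core* if, for every $X\subseteq B$, at least $\frac32|X|$ members of $\mathbf T$ meet $X$ and are internal to $B$. Every component of a core is a core with at least two ridges.

**Proposition 5.** There are a constant $C_0=C_0(d,k)$ and deterministic families $\mathcal B_m$, for $m\ge\sqrt n$, with the following properties. Each $\mathcal B_m$ consists of at most $e^{C_0m}$ sets of $m$ ridges. With probability at least $1-1/n$, every connected core either has at most $m_0$ ridges or belongs to one of these families.

*Proof.* Let $B$ be a connected set of $m\ge2$ ridges. Let $b(\sigma)$ be the number of ridges of $B$ adjacent to $\sigma$. Then $1\le b(\sigma)\le\min(m,dn)$ for $\sigma\in B$. Put
$$\pi(B)=\prod_{\sigma\in B}\frac{b(\sigma)}{dn}.$$

*Step 1: we show that*
$$\sum_{B\text{ connected},\ |B|=m}\pi(B)\le n^d\,32^m.\tag{5}$$
The product $\prod_{\sigma\in B}b(\sigma)$ counts maps $\phi:B\to B$ that send each ridge to an adjacent ridge. Each component of the directed graph of $\phi$ has exactly one directed cycle. Delete one arc from each cycle, and call its tail a *root* and its head a *mark*. The remaining arcs form a forest directed towards the roots. Extend this forest to a spanning tree of the adjacency graph on $B$.

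The pair $(B,\phi)$ is determined by this tree, the subset of its edges forming the forest, the set of roots and the set of marks. So each tree accounts for at most $8^m$ pairs. The adjacency graph of all ridges has at most $n^d$ vertices and maximum degree at most $dn$. There are at most $4^m$ rooted plane trees on $m$ vertices, so this graph has at most $n^d4^m(dn)^m$ subtrees on $m$ vertices. This proves (5).

*Step 2: we show that*
$$\mathbb P(B\text{ is a core})\le e^{kd(d+1)m}\,\pi(B)^{3/2}.\tag{6}$$
Order $B$ as $\sigma_1,\dots,\sigma_m$ so that $x_i=b(\sigma_i)/(dn)$ is nondecreasing. Assign each internal cell to the first ridge of $B$ that it contains. At most $dn\,x_i$ cells are assigned to $\sigma_i$. Let $a_i$ be the number of members of $\mathbf T$ assigned to $\sigma_i$. By (3) and independence,
$$\mathbb E\prod_i x_i^{-a_i}\le e^{kd(d+1)m}.$$
If $B$ is a core, then $a_1+\dots+a_i\ge\frac32i$ for every $i$. The numbers $\log(1/x_i)$ are nonnegative and nonincreasing. Summation by parts therefore gives $\prod_ix_i^{-a_i}\ge\pi(B)^{-3/2}$. Markov's inequality proves (6).

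*Step 3.* Put $C_1=(64e^{kd(d+1)})^2$ and $\theta_m=n^{-2d-2}C_1^{-m}$. By (5) and (6), the probability that some connected core of size $m$ has $\pi(B)<\theta_m$ is at most
$$e^{kd(d+1)m}\,\theta_m^{1/2}\,n^d32^m=2^{-m}/n.$$
These probabilities sum to at most $1/n$.

Let $\mathcal B_m$ consist of the connected $m$-sets with $\pi(B)\ge\theta_m$. For $m_0<m<\sqrt n$ it is empty, because
$$\pi(B)\le(m/n)^m\le n^{-m/3}n^{-m/6}<\theta_m$$
when $n\ge C_1^6$. For $m\ge\sqrt n$, (5) gives $|\mathcal B_m|\le n^{3d+2}(32C_1)^m\le e^{C_0m}$ with $C_0=1+\log(32C_1)$. ∎

## 4. Cochains with large support

This section uses only $T_1$ and $T_2$.

**Proposition 6.** For all $C_0,\eta>0$ there are $\varepsilon,c>0$ such that the following holds for large $n$. Let $m\ge\sqrt n$, and let $\mathcal B$ be a deterministic family of at most $e^{C_0m}$ sets of $m$ ridges. With probability at least $1-e^{-cm}$, for every abelian group $G$ and every $f\in C^{d-1}(G)$ supported in a member of $\mathcal B$,
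$$|\delta f|\ge7\eta nm\quad\Longrightarrow\quad|\delta f|_{T_1}+|\delta f|_{T_2}\ge\varepsilon m.$$

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\langle x\rangle\in[0,\frac12]$ be the distance from $x\in\mathbb T$ to $0$. For a $\mathbb T$-valued cochain put $\|f\|_1=\sum_\sigma\langle f(\sigma)\rangle$, with one orientation of each face. For $f\in C^{d-1}(\mathbb T)$ and $t\ge1$ define
$$E(f)=\sum_{i=1}^2\sum_{\tau\in T_i}\langle\delta f(\tau)\rangle,\qquad
\Phi_t(f)=-\sum_{\text{ridges }\sigma}\log\Bigl(\frac1n\sum_{v\in[n]}e^{-t\langle\delta f(v\sigma)\rangle}\Bigr).$$
The quantity $\Phi_t(f)$ is deterministic, nonnegative and nondecreasing in $t$. The next two lemmas show that it controls both probability and entropy.

**Lemma 7.** For all $f$, $t$ and $x$, we have $\mathbb P(E(f)\le x)\le e^{tx-2\Phi_t(f)}$.

*Proof.* Let $U$ be the diagonal matrix with entries $u_\tau=1-e^{-t\langle\delta f(\tau)\rangle}\in[0,1]$. By (2),
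$$\mathbb E\prod_{\tau\in T_1}(1-u_\tau)=\det(I-UP)=\det\Bigl(I-\frac1nD^{\mathsf T}UD\Bigr).$$
The last matrix is positive semidefinite, since $\frac1nD^{\mathsf T}UD\preceq\frac1nD^{\mathsf T}D\preceq I$. Its diagonal entry at $\sigma$ is
$$1-\frac1n\sum_{\tau\supset\sigma}u_\tau=\frac1n\sum_{v\in[n]}e^{-t\langle\delta f(v\sigma)\rangle}.$$
By Hadamard's inequality, its determinant is at most $e^{-\Phi_t(f)}$. By independence, $\mathbb Ee^{-tE(f)}\le e^{-2\Phi_t(f)}$. Now apply Markov's inequality. ∎

**Lemma 8.** There is a probability measure $\nu$ on $C^{d-1}(\mathbb T)$, depending only on $n$ and $d$, with the following property. For fixed $t\ge1$, all $m\ge\sqrt n$ and all $f$ with $|f|\le m$,
$$\int e^{-t\|f-y\|_1}\,d\nu(y)\ge e^{-\Phi_t(f)-o(m)}.$$
The error term is $O_{d,t}(mn^{-1/2}\log n)$, uniformly in $f$ and $m$.

*Proof.* Put $r=\lceil\sqrt n\rceil$, $Q=n^d$ and $N=rn^{d-1}Q$. A *fingerprint* is a tuple $F=(h_1,\dots,h_r)$ of $(d-2)$-cochains with values in $Q^{-1}\mathbb Z/\mathbb Z$. Its size is $s(F)=\sum_i|h_i|$. A fingerprint has at most $rn^{d-1}$ coordinates, so
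$$\sum_FN^{-s(F)}\le(1+Q/N)^{rn^{d-1}}\le e.$$

Let $\nu_F$ be the law of the following random cochain $y$. Independently for each ridge $\sigma$, choose $i\in[r]$ uniformly and set $y(\sigma)=\delta h_i(\sigma)$. Let $\nu$ be the probability measure proportional to $\sum_FN^{-s(F)}\nu_F$. Writing $\mathcal I$ for the integral in the lemma, we have for every $F$
$$-\log\mathcal I\le1+s(F)\log N-\sum_\sigma\log\Bigl(\frac1r\sum_{i=1}^re^{-t\langle f(\sigma)-\delta h_i(\sigma)\rangle}\Bigr).\tag{7}$$

We average (7) over a random $F$. Choose $v_1,\dots,v_r\in[n]$ independently and uniformly. Obtain $h_i$ by rounding each value of $f_{v_i}$ to a nearest point of $Q^{-1}\mathbb Z/\mathbb Z$. Then $\mathbb Es(F)\le rdm/n$. By (4),
$$\langle f(\sigma)-\delta h_i(\sigma)\rangle\le\langle\delta f(v_i\sigma)\rangle+d/Q.$$
Put $\xi_\sigma=\frac1r\sum_ie^{-t\langle\delta f(v_i\sigma)\rangle}$. There are at most $Q$ ridges, so
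$$-\log\mathcal I\le1+td+\frac{rdm}n\log N+\sum_\sigma\mathbb E[-\log\xi_\sigma].$$

Let $p_\sigma$ be the fraction of vertices $v$ with $\delta f(v\sigma)\ne0$. Then $\operatorname{Var}\xi_\sigma\le p_\sigma/r$, and
$$\sum_\sigma p_\sigma=\frac{(d+1)|\delta f|}n\le(d+1)m.$$
We have $\xi_\sigma\in[e^{-t/2},1]$, and the second derivative of $-\log$ is at most $e^t$ on this interval. Taylor's formula gives
$$\sum_\sigma\mathbb E[-\log\xi_\sigma]\le\sum_\sigma\Bigl(-\log\mathbb E\xi_\sigma+\frac{e^tp_\sigma}{2r}\Bigr)\le\Phi_t(f)+\frac{e^t(d+1)m}{2r}.$$
This proves the lemma. ∎

*Proof of Proposition 6.* Let $\mathcal F$ be the deterministic set of all $f\in C^{d-1}(\mathbb T)$ that are supported in a member of $\mathcal B$ and satisfy $\|\delta f\|_1\ge\eta nm$.

*Step 0: reduction to the circle.* It suffices to prove that, with the stated probability,
$$E(f)>\varepsilon m\qquad\text{for all }f\in\mathcal F.\tag{8}$$
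Indeed, let $f$ be a $G$-valued cochain as in the proposition. We may assume that $G$ is generated by the values of $f$. Let $\chi:G\to\mathbb T$ be a Haar-random character. For $a\ne0$ we have $\mathbb E\cos(2\pi\chi(a))=0$. Since $1-\cos2\pi x\le2\pi\langle x\rangle$, it follows that $\mathbb E\langle\chi(a)\rangle\ge1/7$. Hence some $\chi$ satisfies $\|\delta(\chi\circ f)\|_1\ge|\delta f|/7$. For this character, $\chi\circ f\in\mathcal F$ and $E(\chi\circ f)\le|\delta f|_{T_1}+|\delta f|_{T_2}$.

We also record a lower bound on $\Phi_t$. Use $-\log q\ge1-q$, and $1-e^{-x}\ge x/2$ on $[0,\frac12]$. For $f\in\mathcal F$ and $t\ge1$, these give
$$\Phi_t(f)\ge\Phi_1(f)\ge\frac{d+1}{2n}\|\delta f\|_1\ge\eta m.\tag{9}$$

*Step 1: continuity of $E$.* Let $w(\sigma)$ be the sum of the degrees of the ridge $\sigma$ in $T_1$ and $T_2$. By the triangle inequality,
$$|E(f)-E(g)|\le\sum_\sigma w(\sigma)\langle f(\sigma)-g(\sigma)\rangle.\tag{10}$$
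For $\beta>0$, put $s=(C_0+2)/\beta$ and $R(\beta)=2(d+1)e^{s(d+1)}/s$. A set $X$ of ridges is met by at most $n|X|$ cells, and each cell contains $d+1$ ridges. So (3) gives
$$\mathbb E\exp\Bigl(s\sum_{\sigma\in X}w(\sigma)\Bigr)\le e^{sR(\beta)|X|}.$$
Thus $\sum_{\sigma\in X}(w(\sigma)-R(\beta))>\beta m$ has probability at most $e^{-(C_0+2)m}$. Take a union bound over all $X\subseteq B\in\mathcal B$. The event
$$\mathcal U_\beta:\qquad\sum_{\sigma\in B}\bigl(w(\sigma)-R(\beta)\bigr)_+\le\beta m\quad\text{for all }B\in\mathcal B$$
then has probability at least $1-e^{-m}$. On $\mathcal U_\beta$, (10) and $\langle\cdot\rangle\le\frac12$ give
$$|E(f)-E(g)|\le R(\beta)\|f-g\|_1+\beta m\qquad(f,g\in\mathcal F).\tag{11}$$

*Step 2: cochains with large $\Phi_t$.* Put $L=C_0+R(1)+6$. We claim that, for each fixed integer $t\ge1$, with probability at least $1-2e^{-m}$,
$$E(f)>m/t\qquad\text{for all }f\in\mathcal F\text{ with }\Phi_t(f)\ge Lm.\tag{12}$$
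It is essential that $L$ does not depend on $t$.

Divide $\mathbb T$ into $t$ equal arcs. For each $B\in\mathcal B$, this divides the cochains supported in $B$ into $t^m$ boxes. From each box containing a cochain as in (12), choose one such cochain. Let $\mathcal N$ be the set of chosen representatives.

For any $x\in\mathbb T$,
$$\sum_{\text{arcs }I}e^{-t\inf_{z\in I}\langle x-z\rangle}\le1+2\sum_{j\ge0}e^{-j}<5.$$
Hence $\sum_{g\in\mathcal N}e^{-t\|g-y\|_1}\le e^{C_0m}5^m$ for every cochain $y$. Integrating against $\nu$ and using Lemma 8, we get
$$\sum_{g\in\mathcal N}e^{-\Phi_t(g)}\le e^{(C_0+2)m}.$$

On $\mathcal U_1$ we have $\sum_{\sigma\in B}w(\sigma)\le(R(1)+1)m$ for every $B\in\mathcal B$. If $\mathcal U_1$ holds and (12) fails, then by (10) some $g\in\mathcal N$ has $E(g)\le(R(1)+2)m/t$. By Lemma 7, this has probability at most
$$e^{(R(1)+2)m-Lm}\sum_{g\in\mathcal N}e^{-\Phi_t(g)}\le e^{-2m}.$$
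This proves the claim.

*Step 3: the remaining cochains.* Put $J=\lceil4L/\eta\rceil$ and $t_0=1$. For $0\le j<J$, define successively
$$\beta_j=\frac{\eta}{12t_j},\qquad\alpha_j=\frac{\beta_j}{2R(\beta_j)},\qquad t_{j+1}=\max\Bigl\{t_j,\Bigl\lceil\frac{L+1}{\alpha_j}\Bigr\rceil\Bigr\}.$$
Put $\varepsilon=\min\{1,\eta/12\}/t_J$. All these constants are independent of $n$ and $m$.

Step 2 with $t=t_J$ handles all $f\in\mathcal F$ with $\Phi_{t_J}(f)\ge Lm$. By the pigeonhole principle, every other $f\in\mathcal F$ lies in one of the sets
$$\mathcal F_j=\Bigl\{f\in\mathcal F:\ \Phi_{t_{j+1}}(f)<Lm,\ \ \Phi_{t_{j+1}}(f)-\Phi_{t_j}(f)\le\frac{\eta m}4\Bigr\},\qquad0\le j<J.$$

Let $\mathcal N_j$ be a maximal subset of $\mathcal F_j$ whose pairwise $\|\cdot\|_1$-distances exceed $2\alpha_jm$. It is finite by compactness. For $g\in\mathcal N_j$, Lemma 8 and $t_{j+1}\alpha_j\ge L+1$ give
$$\nu\{y:\|g-y\|_1\le\alpha_jm\}\ge e^{-\Phi_{t_{j+1}}(g)-o(m)}-e^{-(L+1)m}\ge e^{-\Phi_{t_{j+1}}(g)-o(m)}.$$
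These balls are disjoint, so
$$\sum_{g\in\mathcal N_j}e^{-\Phi_{t_{j+1}}(g)}\le e^{o(m)}.\tag{13}$$

Suppose that $\mathcal U_{\beta_j}$ holds and that some $f\in\mathcal F_j$ has $E(f)\le\varepsilon m$. By maximality, some $g\in\mathcal N_j$ is within distance $2\alpha_jm$ of $f$. Since $\varepsilon\le\beta_j$, (11) gives $E(g)\le3\beta_jm$.

By (9) and the definition of $\mathcal F_j$, every $g\in\mathcal N_j$ satisfies
$$2\Phi_{t_j}(g)\ge\Phi_{t_{j+1}}(g)+\tfrac34\eta m.$$
Lemma 7 and (13) now give
$$\mathbb P\bigl(E(g)\le3\beta_jm\text{ for some }g\in\mathcal N_j\bigr)\le\sum_{g\in\mathcal N_j}e^{\eta m/4-2\Phi_{t_j}(g)}\le e^{-\eta m/2+o(m)}.$$
Altogether, (8) fails with probability at most $(J+2)e^{-m}+Je^{-\eta m/2+o(m)}$. ∎

## 5. Proof of Theorem 2

Apply Proposition 6, with $\eta=1/(14(d+1))$, to each family $\mathcal B_m$ of Proposition 5. With probability $1-O(1/n)$, the conclusions of both propositions hold for all $m\ge\sqrt n$. We may assume $\varepsilon\le1/m_0$. The rest of the argument is deterministic.

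Put $u(f)=\sum_{i=1}^k|\delta f|_{T_i}$, so that $u(f)\le k|\delta f|_K$. Both $u(f)$ and $|\delta f|_K$ are constant on cosets of $Z_0=Z_0(K;G)$.

In a given coset, choose $f$ with $|\delta f|$ minimal. Adding a coboundary does not change $\delta f$. So by (C1) we may assume that $A=\operatorname{supp}f$ avoids a vertex and that
$$|A|\le(d+1)|\delta f|/n.\tag{14}$$
Write $u=u(f)$. For $X\subseteq A$, let $f_X$ be the restriction of $f$ to $X$, extended by zero.

**Peeling.** Start with $A'=A$. While $A'$ is not a core, choose $X\subseteq A'$ such that fewer than $\frac32|X|$ members of $\mathbf T$ meet $X$ and are internal to $A'$, and remove $X$ from $A'$. The process ends with a core $A'$, possibly empty.

Put $W=A\setminus A'$, and let $N_W$ be the number of members of $\mathbf T$ meeting $W$. Each such member that is internal to $A$ was counted at the first step that removed one of its ridges. So there are at most $\frac32|W|$ of these. On each of the others, $\delta f\ne0$. By Lemma 4 and $k\ge2$,
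$$2|W|\le N_W\le\tfrac32|W|+u.$$
Hence $|W|\le2u$ and $N_W\le4u$. A cell meets at most one component of $A'$, so
$$\sum_{B\text{ component of }A'}u(f_B)=u(f_{A'})\le u+N_W\le5u.$$

**The components.** Call a component $B$ of $A'$ *removable* if $|B|\le m_0$ and $u(f_B)=0$. In that case $f_B\in Z_0$. Every other component satisfies
$$\frac{|\delta f_B|}n\le\frac{u(f_B)}\varepsilon+\frac{|B|}{2(d+1)}.\tag{15}$$
To see this, recall that $|\delta f_B|\le n|B|$. If $|B|\le m_0$, then $u(f_B)\ge1\ge\varepsilon|B|$. Otherwise $B\in\mathcal B_{|B|}$, and Proposition 6 gives either $u(f_B)\ge\varepsilon|B|$ or $|\delta f_B|<n|B|/(2(d+1))$.

Subtracting from $f$ the cochains $f_B$ of all removable components keeps us in the same coset. By minimality of $|\delta f|$, together with (15) and (14),
$$\frac{|\delta f|}n\le|W|+\frac{5u}\varepsilon+\frac{|A|}{2(d+1)}\le\Bigl(2+\frac5\varepsilon\Bigr)u+\frac{|\delta f|}{2n}.$$
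Using (14) once more,
$$\operatorname{dist}(f,Z_0)\le|A|\le2(d+1)\Bigl(2+\frac5\varepsilon\Bigr)k\,|\delta f|_K.\qquad∎$$

## 6. Cocycles of bounded size

Call a nonempty set $A$ of ridges *closed* if every cell of $K$ meeting $A$ is internal to $A$. The support of a nonzero cocycle of $K$ is closed. Unions of closed sets are closed.

Call a nonempty set $A$ *rigid* if the submatrix of $D$ with columns $A$ and rows the cells internal to $A$ has real rank $|A|$. This matrix is block diagonal over the components of $A$. So the components of a rigid set are rigid.

A set of bounded size avoids a vertex. If it is closed, Lemma 4 shows that it is rigid and that each $T_i$ contains at least $|A|$ of its boundedly many internal cells. By (1),
$$\mathbb P(A\text{ is closed})=O(n^{-k|A|})\qquad\text{for bounded }|A|.\tag{16}$$

Let $V(A)$ be the union of the ridges in $A$. We will use the standard *complementation* duality. Inside a fixed vertex set $V$, replacing each face by its complement turns a coboundary matrix into a boundary matrix, up to signs of rows and columns. Explicitly, if $V=\{1,\dots,|V|\}$, the sign attached to a face $S$ is $\prod_{x\in S}(-1)^{x-1}$.

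**Lemma 9.** A connected rigid set $A$ of $m$ ridges satisfies
$$d+3\le|V(A)|\le d+m-2.$$
In particular, $m\ge5$ and
$$|V(A)|-km\le\gamma-(k-1)(m-5).\tag{17}$$

*Proof.* Order $A$ so that each ridge after the first is adjacent to an earlier one. This shows that $|V(A)|\le d+m-1$. Suppose equality holds. Then every ridge after the first brings a new vertex. Any two ridges of a cell cover that cell, so no cell contains three ridges of $A$.

We construct a nonzero real cochain $g$ on $A$ such that $g(\rho y)=g(\rho y')$ for all adjacent $\rho y,\rho y'\in A$. Give the first ridge the value $1$. Suppose the next ridge is $\rho x$, where $x$ is its new vertex. Its earlier neighbours have the form $\rho y_1,\dots,\rho y_j$. They are pairwise adjacent, so the values $g(\rho y_i)$ agree. Give $g(\rho x)$ this common value. The resulting $\delta g$ vanishes on all internal cells, which contradicts rigidity.

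Next suppose $|V(A)|\le d+2$. Take complements in a $(d+2)$-set containing $V(A)$. Then $A$ becomes a connected graph with $m$ edges, and the internal cells become its vertices of degree at least two. A cycle in this graph would give a nonzero kernel vector. If the graph is a tree, it has at most $m-1$ vertices of degree at least two. Both cases contradict rigidity. ∎

By (16) and (17), for each fixed $m$,
$$\mathbb E\,\#\{\text{closed connected sets of }m\text{ ridges}\}=\begin{cases}0,&m\le4,\\ O\bigl(n^{\gamma-(k-1)(m-5)}\bigr),&m\ge5.\end{cases}\tag{18}$$

For $d\ge2$, a *pentagon* is a set of ridges
$$\{\rho\cup\{x_i,x_{i+1}\}:i\in\mathbb Z/5\},$$
where $|\rho|=d-2$ and the $x_i$ are distinct vertices outside $\rho$. The number of pentagons is
$$12\binom n{d-2}\binom{n-d+2}5\sim\frac{n^{d+3}}{10(d-2)!}.\tag{19}$$

A pentagon has five internal cells, namely $\rho\cup\{x_{i-1},x_i,x_{i+1}\}$. If $f$ is supported in the pentagon and $a_i=f(\rho x_ix_{i+1})$, then $\delta f$ takes the values $\pm(a_{i-1}+a_i)$ on these cells. The corresponding $5\times5$ matrix has determinant $\pm2$.

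If the pentagon is closed, then all five cells lie in $K$ by Lemma 4. The cocycles of $K$ supported in it are then exactly those with $a_1=\dots=a_5=a$ and $2a=0$.

**Lemma 10.** Let $f$ be a $(d-1)$-cocycle of a hypertree $T$, over any abelian group. If its support $A$ is connected and has five ridges, then $A$ is a pentagon.

*Proof.* By Lemma 4, there is a set $S$ of five cells of $T$ such that $M=D[S,A]$ is nonsingular. We have $Mf=0$, and $f$ is nowhere zero on $A$. Hence $\det M\ne\pm1$, and every row of $M$ has at least two nonzero entries. So $A$ is rigid, and Lemma 9 gives $|V(A)|=d+3$.

Every column also has at least two nonzero entries. Otherwise, delete such a column and the row of its only nonzero entry. The remaining matrix exhibits a rigid set of four ridges, whose components contradict Lemma 9.

Take complements in $V(A)$. Then $S$ becomes a graph $\Gamma$ with five edges, and $A$ becomes a set of five triples. Each triple contains at least two edges of $\Gamma$, and each edge lies in at least two triples. Up to signs, $M^{\mathsf T}$ is the coboundary matrix from these edges to these triples. So $\Gamma$ is rigid in dimension $2$. By Lemma 9 it is connected and has five vertices. It therefore has exactly one cycle.

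The graph $\Gamma$ is not bipartite. Otherwise, giving the value $1$ to each edge oriented from the first class to the second would contradict rigidity (compare [M5]).

Suppose the cycle is a triangle $abc$. Up to relabelling, the other two edges are $\{ax,xy\}$, $\{ax,ay\}$ or $\{ax,by\}$. In the first case $xy$ lies in only one triple internal to $\Gamma$, and in the second case so does $bc$. Both are impossible. In the third case there are exactly five internal triples, and $M^{\mathsf T}g=0$ is equivalent, up to signs, to
$$g(ab)=g(ax)=g(ac),\qquad g(ba)=g(by)=g(bc),\qquad g(bc)=g(ac)-g(ab).$$
This system has only the zero solution over every field. So $\det M=\pm1$, a contradiction.

Thus $\Gamma$ is a $5$-cycle, and the five triples are its triples of consecutive vertices. Their complements form a pentagon. ∎

**Lemma 11.** Fix $m$. Let $A$ be a set of $m$ ridges, let $N$ be the set of cells meeting $A$, and let $S\subseteq N$ have size $m$. For a determinantal hypertree $T$,
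$$\mathbb P(T\cap N=S)=\bigl(1+O(1/n)\bigr)\,e^{-dm}n^{-m}\,(\det D[S,A])^2.$$

*Proof.* Choose a vertex outside $V(A)$, and let $R$ be the set of all ridges not containing it. By (4) and (C2), the columns of $D$ indexed by $R$ form a basis of the range of $P$. Hence, for sets $U$ of $|R|=\binom{n-1}d$ cells, $\mathbb P(T=U)$ is proportional to $(\det D[U,R])^2$.

If $U\cap N=S$, then $D[U,R]$ is block triangular, with diagonal blocks $D[S,A]$ and $D[U\setminus N,R\setminus A]$. Summing over $U\setminus N$ gives
$$\mathbb P(T\cap N=S)=\kappa\,(\det D[S,A])^2,$$
where $\kappa$ does not depend on $S$. By the Cauchy–Binet formula,
$$\mathbb P(|T\cap N|=m)=\kappa\det\bigl(D[N,A]^{\mathsf T}D[N,A]\bigr)=\kappa n^m\bigl(1+O(1/n)\bigr).$$
Here we used that this Gram matrix has diagonal entries $n-d$ and off-diagonal entries in $\{0,\pm1\}$.

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $P_N$, which lie in $[0,1]$. By (2),
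$$\mathbb Ez^{|T\cap N|}=\prod_j(1-\mu_j+\mu_jz).$$
The columns of $D$ indexed by $A$ are independent, supported in $N$, and fixed by $P$. Thus $\mu_1=\dots=\mu_m=1$.

Since $|N|=mn+O(1)$, we have $\operatorname{tr}P_N=(d+1)m+O(1/n)$. A ridge outside $A$ lies in at most $m$ cells of $N$. So $mn^2+O(n)$ ordered pairs of distinct cells of $N$ share a ridge, and $\operatorname{tr}(P_N)^2=m+O(1/n)$, where the trace is that of the squared matrix. Consequently
$$\sum_{j>m}\mu_j=dm+O(1/n),\qquad\sum_{j>m}\mu_j^2=O(1/n).$$
It follows that $\mathbb P(|T\cap N|=m)=\prod_{j>m}(1-\mu_j)=e^{-dm+O(1/n)}$. This determines $\kappa$. ∎

**Lemma 12.** Let $X$ be the number of closed pentagons. If $\gamma=0$ and $k\ge2$, then $X$ converges in distribution to $\mathrm{Poisson}(\lambda)$. If $\gamma>0$, then $n^{-\gamma}X\to\lambda$ in probability.

*Proof.* By the method of factorial moments in the first case, and Chebyshev's inequality in the second, it suffices to prove that for each fixed $r\ge1$,
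$$\mathbb E\bigl[X(X-1)\cdots(X-r+1)\bigr]\sim(\lambda n^\gamma)^r.$$

Call an $r$-tuple of distinct pentagons *separated* if its union has $r$ components. Vertex-disjoint tuples are separated, so all but an $O(1/n)$ fraction of tuples are separated.

The union of a separated tuple has $5r$ ridges and $5r$ internal cells, and the corresponding determinant is $\pm2^r$. By Lemma 4, all $r$ pentagons are closed exactly when, in each $T_i$, the cells meeting the union are precisely these $5r$ cells. By Lemma 11, this has probability $(1+o(1))(4e^{-5d}n^{-5})^{kr}$. By (19), separated tuples contribute $(1+o(1))(\lambda n^\gamma)^r$.

The union of any other tuple of closed pentagons is closed and has at most $r-1$ components. They are all rigid, and one has at least six ridges. Each such union arises from boundedly many tuples, and there are boundedly many isomorphism types. By (16) and (17), these tuples contribute $O(n^{(r-1)\gamma-(k-1)})$. This is $o(n^{r\gamma})$ in both cases. ∎

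## 7. Proofs of Theorem 1 and Corollary 3

We first pass from the Hamming norm to the weighted norm.

**Lemma 13.** With probability $1-O(1/n)$, both of the following hold.

1. No cell lies in more than $d+1$ of the $T_i$.
2. Let $G\ne0$ and $a>0$. If $|\delta f|_K\ge ak\operatorname{dist}(f,B^{d-1}(G))$ for all $f\in C^{d-1}(G)$, then $\mathfrak h(K;G)\ge c(d,a)$. Here $c(d,a)>0$ does not depend on $k$ or $G$.

*Proof.* The first statement fails with probability $O(n^{d+1}n^{-(d+2)})$. Assume that it holds.

*Degrees $i\le d-2$.* Apply (3) with $z_\tau=e-1$ on the cells containing a given $i$-face. Markov's inequality and a union bound show that, with probability $1-O(n^de^{-n})$, every $i$-face has degree at most $3k(d+1)n^{d-1-i}$.

By Lemma 4, each ridge lies in a cell of every $T_i$, and hence in at least $k/(d+1)$ cells of $K$. So every $(i+1)$-face has degree at least
$$\frac{k}{(d+1)^2}\binom{n-i-2}{d-i-2}.$$
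By (C1), every coset of $B^i(G)$ has a representative $g$ with $|\delta g|\ge n|g|/(i+2)$. The two degree bounds give $\|\delta g\|_K\ge c_d\|g\|_K$, where $c_d>0$ depends only on $d$.

*Degree $d-1$.* Put $b=4k(d+1)$. For a set $\rho$ of $d-1$ vertices, its link is the graph of pairs $xy$ with $\rho\cup\{x,y\}\in K$. By (1), a given set of $s$ vertices spans at least $bs$ edges of this link with probability at most
$$\binom{\binom s2}{bs}\Bigl(\frac{k(d+1)}n\Bigr)^{bs}\le\Bigl(\frac{es}{8n}\Bigr)^{bs}\le\Bigl(\frac s{en}\Bigr)^{bs}.$$
We have $\binom ns\le(en/s)^s$, and $(s/(en))^s\le1/n$ for $1\le s\le n$. So the probability that this happens for some link and some nonempty vertex set is at most $n^{d-(b-1)}\le1/n$. Assume that it does not happen.

Let $f$ have the smallest support $A$ in its coset of $B^{d-1}(G)$. Let $j_\tau$ be the number of ridges of $A$ in the cell $\tau$. The sets $A_\rho=\{x:\rho\cup\{x\}\in A\}$ have total size $d|A|$. Counting the edges they span in their links gives $\sum_{\tau\in K}\binom{j_\tau}2\le bd|A|$. Since $j\le2\binom j2$ for $j\ge2$,
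$$\sum_{\sigma\in A}\deg\sigma=\sum_{\tau\in K}j_\tau\le|\delta f|_K+2bd|A|\le\Bigl(1+\frac{8d(d+1)}a\Bigr)|\delta f|_K.$$
Therefore $\|f\|_K\le(1+8d(d+1)/a)\,\|\delta f\|_K$. ∎

Write $H=H_{d-1}(K;\mathbb Z)$. It is finite, being a quotient of $H_{d-1}(T_1;\mathbb Z)$. Since $K$ has complete $(d-1)$-skeleton, the universal coefficient theorem gives
$$H^{d-1}(K;G)\cong\operatorname{Hom}(H,G),\qquad H_{d-1}(K;\mathbb F_2)\cong H/2H.$$
In particular, $|H|=|H^{d-1}(K;\mathbb T)|$.

Let $A$ be a set of at most $m_0$ ridges. By Lemma 4 and Hadamard's inequality, all cocycles of $K$ supported in $A$ satisfy one square integer system
$$Mf=0,\qquad1\le|\det M|\le(d+1)^{3d+3}.\tag{20}$$

We take $\zeta_d$ to be the least of the constants obtained in the next three proofs.

### Proof of Theorem 1(a)

Put $k_0=\max\{2,\lceil(d+4)/5\rceil\}$, so that $k\ge k_0$. Form $\lfloor k/k_0\rfloor\ge k/(2k_0)$ disjoint groups of $k_0$ hypertrees. Let $K'$ be the union of one group.

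Apply (18) with $k_0$ in place of $k$. With probability $1-O(1/n)$, the complex $K'$ has no closed connected set of at most $m_0$ ridges. Then $Z_0(K';G)=B^{d-1}(G)$ for every $G$.

Now apply Theorem 2 to each group and use the first part of Lemma 13. With probability $1-O(1/n)$, for all $G$ and $f$,
$$(d+1)|\delta f|_K\ge\sum_{K'}|\delta f|_{K'}\ge\frac{k}{2k_0\,C(d,k_0)}\operatorname{dist}(f,B^{d-1}(G)).$$
The second part of Lemma 13 gives $\mathfrak h^*(K)\ge\zeta_d$, with $\zeta_d$ independent of $k$. In particular $H^{d-1}(K;\mathbb T)=0$, so $H=0$. ∎

### Proof of Corollary 3

Repeat the previous proof with $k_0=2$. For the groups $G$ in the corollary, (20) forces $f=0$. So $Z_0(K';G)=B^{d-1}(G)$ holds deterministically. ∎

### Proof of Theorem 1(b) and (c)

The indicator of a closed pentagon is an $\mathbb F_2$-cocycle, and by (C2) it is not a coboundary. Lemma 12 therefore gives the first assertion of (c). From now on assume $k\ge2$.

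Let $Y$ be the number of closed connected sets with between $6$ and $m_0$ ridges. Let $X'$ be the number of closed pentagons that use the vertex $n$ or share a ridge with another closed pentagon. Two distinct closed pentagons sharing a ridge form a set counted by $Y$. So (16) and (18) give
$$\mathbb EY+\mathbb EX'=O(n^{\gamma-1}).\tag{21}$$

The other $X-X'$ closed pentagons are disjoint and avoid the vertex $n$. By (C2), their indicators are linearly independent in $H^{d-1}(K;\mathbb F_2)$.

On the event of Theorem 2, every cocycle lies in $Z_0$. So $H^{d-1}(K;\mathbb T)$ is generated by cocycles with connected support of size at most $m_0$. By Lemmas 9 and 10, each such support is a closed pentagon or a set counted by $Y$. The group of $\mathbb T$-cocycles supported in a closed pentagon has order $2$. For a set counted by $Y$, its order is at most $(d+1)^{3d+3}$ by (20). Hence
$$X-X'\le\dim H_{d-1}(K;\mathbb F_2)\le\log_2|H|\le X+O(Y).\tag{22}$$

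If $\gamma>0$, then (21), (22) and Lemma 12 prove (c).

If $\gamma=0$, then $X'=Y=0$ with probability $1-O(1/n)$. Equality then holds throughout (22), so $H\cong(\mathbb Z/2)^X$. Lemma 12 gives the limit law. If $X>0$, then $\mathfrak h(K;\mathbb F_2)=0$. If $X=0$, then $H=0$, so $Z_0(K;G)=B^{d-1}(G)$ for every $G$. In that case Theorem 2 and Lemma 13 give $\mathfrak h^*(K)\ge\zeta_d$, outside an event of probability $O(1/n)$. The constant depends only on $d$, because $k=(d+3)/5$. This proves (b). ∎

### Proof of Theorem 1(d)

Write $T=T_1$. Fix $\zeta>0$ and put $\ell=2(d+1)^2/\zeta$. Call a cell $\omega$ *short* if $\partial\omega=\partial F$ over $\mathbb F_2$ for some $F\subseteq T$ with $|F|\le\ell$.

*If $\mathfrak h(T;\mathbb F_2)\ge\zeta$, then at least half of all cells are short.* In this case the map
$$C^{d-1}(\mathbb F_2)/B^{d-1}(\mathbb F_2)\to\mathbb F_2^{\,T},\qquad f\mapsto(\delta f)|_T,$$
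is injective. Both spaces have dimension $\binom{n-1}d$, so it is bijective. Every ridge has positive degree. So expansion gives, for each $\tau\in T$, a cochain $g_\tau$ with
$$(\delta g_\tau)|_T=\mathbf 1_\tau,\qquad|g_\tau|\le(d+1)/\zeta.$$

For a cell $\omega$, put $F_\omega=\{\tau\in T:\delta g_\tau(\omega)\ne0\}$. Every cochain $f$ differs from $\sum_{\tau\in T}\delta f(\tau)g_\tau$ by a coboundary. Hence $\delta f(\omega)=\sum_{\tau\in F_\omega}\delta f(\tau)$ for all $f$, which means that $\partial\omega=\partial F_\omega$. Moreover,
$$\sum_\omega|F_\omega|=\sum_{\tau\in T}|\delta g_\tau|\le n\binom{n-1}d\frac{d+1}\zeta=\frac\ell2\binom n{d+1}.$$
So at least half of all cells are short.

*A fixed cell $\omega$ is short with probability $O(1/n)$.* The event $\omega\in T$ has probability $(d+1)/n$. If $\omega\notin T$ is short, then $F\cup\{\omega\}$ is a mod $2$ cycle. Take the component of $\omega$ in this cycle under the relation of sharing a ridge. It is again a cycle. List it as $\omega,\tau_1,\dots,\tau_j$, with $1\le j\le\ell$, so that each $\tau_i$ shares a ridge with an earlier cell.

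Each $\tau_i$ brings at most one new vertex. The last brings none, since each of its ridges lies in another cell of the cycle. So there are $O(n^{j-1})$ possible lists. By (1), the cells $\tau_1,\dots,\tau_j$ all lie in $T$ with probability $O(n^{-j})$. This proves the claim.

Markov's inequality now gives $\mathbb P(\mathfrak h(T;\mathbb F_2)\ge\zeta)=O(1/n)$ for every fixed $\zeta>0$. ∎
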